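\documentclass[reqno,12pt]{amsart}
\usepackage[centering,text={17cm,23cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[High $\ell$-torsion rank over function fields]{A short proof of high
$\ell$-torsion rank for class groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Setayesh and Tsimerman showed that the class group of a hyperelliptic curve of
genus $g$ over $\F_p$ can have $\ell$-rank of order $g/\log g$. We give a short
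proof using only the automorphisms of their curves $y^2=x^q-x$. It yields the
exact asymptotic $g/\log_p g$, which closes the factor of $2$ between their
bounds and corrects the constant in their statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a quadratic number field of discriminant $D$. By genus theory, the
$2$-rank of the class group $\Cl(K)$ can have order of magnitude
$\log|D|/\log\log|D|$, and Brumer and Silverman \cite{BS} asked whether this
order is an upper bound for the $\ell$-rank for every prime $\ell$. For odd
$\ell$, genus theory produces no torsion, and large ranks are hard to find.

More is known over function fields, where $K$ is replaced by a hyperelliptic
curve $C$ over a finite field $k$, and $\Cl(K)$ by $\Pic^0(C)(k)$.
\v{C}esnavi\v{c}ius \cite{C} proved that the $\ell$-rank is unbounded when $k$
is a suitable extension of $\F_p$ depending on $\ell$. Setayesh and Tsimerman
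\cite{ST} proved this over $\F_p$ itself, with the same order of growth as in
genus theory. We give a simpler proof of their theorem, in the following sharp
form.

\begin{thm}\label{main}
Let $p$ and $\ell$ be distinct odd primes. For $q=p^n$, let $C_q$ be the
hyperelliptic curve $y^2=x^q-x$ over $\F_p$, of genus $g=(q-1)/2$. As
$n\to\infty$ through the multiples of $\ell-1$,
\[
\rk\Pic^0(C_q)(\F_p)[\ell]=(1+o(1))\,\frac{g}{\log_p g}.
\]
\end{thm}

The constant differs from the one in \cite{ST}. As printed in the arXiv
version, \cite[Theorem 1.1]{ST} asserts that there are hyperelliptic curves
$C/\F_p$ of increasing genus with
\begin{equation}\label{bounds}
(\kappa+o(1))\,\frac{g}{\log_p g}\ \le\ \rk\Pic^0(C)(\F_p)[\ell]\ \le\
(2\kappa+o(1))\,\frac{g}{\log_p g},
\end{equation}
where $\kappa=\log_\ell p$. This value is an error: what the argument there
gives is \eqref{bounds} with $\kappa=1$.\footnote{In \cite{ST}, $q=p^{2m}$ and
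the rank over $\F_{p^2}$ is identified with an eigenvalue multiplicity $a_d$.
The estimate for $a_d$ in \cite[Proposition 2.1]{ST} does not involve $\ell$.
It gives $a_d\sim(q-1)/(2m)$, once $ma_d$ is corrected to $2ma_d$ in the
inversion over the divisors of $2m$.} Theorem \ref{main} contains this
corrected statement for all $p$ and $\ell$, and removes the factor of $2$, as
Setayesh and Tsimerman expected to be possible.

As for the printed value $\kappa=\log_\ell p$, Theorem \ref{realmain} below
shows that the curves used in \cite{ST} satisfy \eqref{bounds} with it only when
$p<\ell<p^2$. Using quotients of these curves, we prove the printed assertion
whenever $p<\ell$. When $p>\ell$ we do not prove it. In that range the printed
lower bound is false for the curves of \cite{ST}, and we do not know whether
any other family attains it.

\subsection{Outline of the paper}

The proof in \cite{ST} counts points on $C_q$, estimates the multiplicities of
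the Frobenius eigenvalues by the Weil bound and an inversion formula for
Ramanujan sums, splits the Tate module, and descends from $\F_{p^2}$ by choosing
a quadratic twist. We keep the curves but need none of these steps. The one
substantial fact we use is that the geometric $\ell$-torsion of the Jacobian is
$(\Z/\ell\Z)^{2g}$.

In Section \ref{structure} we split the $\ell$-torsion into lines using the
translations of $x$, and compare the lines using the scalings of $x$. In Section
\ref{proof} we count Frobenius orbits of lines, which proves Theorem \ref{main}.
Section \ref{smaller} is a supplement on the printed constant.

The decomposition into lines is standard for the cohomology of Artin--Schreier
curves with coefficients of characteristic zero, where the Frobenius eigenvalues
are Gauss sums; see Katz \cite{K}. Grouping eigenspaces into Frobenius orbits is
a familiar way to factor $L$-functions \cite{U,PU}, and it is applied to these
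curves in \cite{GU} and \cite[\S5.1]{AGTT}. The point here is that the same
decomposition modulo $\ell$ gives the rank directly, and that no Gauss sum has
to be identified or evaluated.

\section{Structure of the $\ell$-torsion of the Jacobian}\label{structure}

Fix a positive multiple $n$ of $\ell-1$, and put $q=p^n$. Let $J_q$ be the
Jacobian of the smooth projective curve $C_q$, and set
\[
V=J_q(\Fbar_p)[\ell]\otimes_{\F_\ell}\Fbar_\ell,\qquad \dim V=2g=q-1.
\]
For $b\in\F_q$, and for $u\in\Fbar_p$ with $u^2\in\F_q^\times$, consider the
bijections of $C_q(\Fbar_p)$ given by
\[
F(x,y)=(x^p,y^p),\qquad t_b(x,y)=(x+b,y),\qquad s_u(x,y)=(x/u^2,y/u).
\]
They act on divisor classes, and hence $\Fbar_\ell$-linearly and invertibly on
$V$. There they satisfy
\begin{equation}\label{rel}
Ft_b=t_{b^p}F,\qquad t_bs_u=s_ut_{u^2b},\qquad Fs_u=s_{u^p}F,\qquad
s_{-u}=-s_u.
\end{equation}
The first three relations already hold on points. The last holds because
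$s_{-1}$ is the hyperelliptic involution, which acts on $J_q$ as $-1$.

Let $\Tr\colon\F_q\to\F_p$ be the trace, and let $\zeta\in\Fbar_\ell$ be a
primitive $p$-th root of unity. For $c\in\F_q$ define
\[
V_c=\{v\in V:\ t_bv=\zeta^{\Tr(bc)}v\ \text{ for all }b\in\F_q\}.
\]
Since $\Tr(b^pc^p)=\Tr(bc)$, the first two relations in \eqref{rel} give
\begin{equation}\label{perm}
FV_c=V_{c^p},\qquad s_uV_c=V_{u^2c}.
\end{equation}

\begin{lemma}\label{lines}
We have $V=\bigoplus_{c\in\F_q^\times}V_c$, and each summand is a line.
\end{lemma}

\begin{proof}
The $t_b$ form an abelian group of order prime to $\ell$, so
$V=\bigoplus_{c\in\F_q}V_c$. For each point $P$, the divisor $\sum_bt_bP$ is a
fibre of $y\colon C_q\to\PP^1$. All fibres are linearly equivalent, so
$\sum_bt_b$ kills $J_q$. This operator is multiplication by $q$ on $V_0$, and so
$V_0=0$. By \eqref{perm} the other $q-1$ summands all have the same dimension,
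which must be $1$.
\end{proof}

Let $\chi$ be the quadratic character of $\F_q^\times$. The next lemma takes the
place of the Hasse--Davenport relation for quadratic Gauss sums; compare
\cite[\S3]{GU}.

\begin{lemma}\label{sign}
There is a sign $\epsilon=\pm1$ such that $F^n$ acts on $V_c$ as
$\epsilon\chi(c)$ for every $c\in\F_q^\times$.
\end{lemma}

\begin{proof}
Let $v$ span $V_1$. By \eqref{perm}, $Fv=\lambda v$ for some
$\lambda\in\Fbar_\ell^\times$. If $c=u^2$, then $s_uv$ spans $V_c$, and
\eqref{rel} gives
\[
F^j(s_uv)=\lambda^j\,s_{u^{p^j}}v\qquad(j\ge1).
\]
Take $j=n$. Since $u^q=c^{(q-1)/2}u=\chi(c)u$, we find that $F^n$ acts on $V_c$
as $\lambda^n\chi(c)$.

It remains to see that $\lambda^n=\pm1$. If $c\in\F_p^\times$ then $u^{p^2}=u$,
so taking $j=2$ shows that $F^2$ acts as $\lambda^2$ on
$\bigoplus_{c\in\F_p^\times}V_c$. This is the subspace fixed by all $t_b$ with
$\Tr b=0$, so it is defined over $\F_\ell$. As $F$ is also defined over
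$\F_\ell$, we get $\lambda^2\in\F_\ell^\times$, and hence $\lambda^{2n}=1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Since $n\sim\log_pg$, Theorem \ref{main} follows from part (1) of the next
result. The other parts complete the corrected form of \cite[Theorem 4.1]{ST}.

\begin{thm}\label{realmain}
Let $q=p^n$ with $(\ell-1)\mid n$, let $g=(q-1)/2$, and let $J_q^-$ be the
quadratic twist of $J_q$ over $\F_p$. Then
\begin{enumerate}
\item $\bigl|\rk J_q(\F_p)[\ell]-g/n\bigr|\le2\sqrt q$;
\item $\bigl|\rk J_q^-(\F_p)[\ell]-g/n\bigr|\le2\sqrt q$;
\item $\bigl|\rk J_q(\F_{p^2})[\ell]-2g/n\bigr|\le4\sqrt q$.
\end{enumerate}
\end{thm}

\begin{proof}
The rank in (1) is the dimension of the fixed space $V^F$. By \eqref{perm}, we
may compute it one orbit of $c\mapsto c^p$ at a time. Suppose that the orbit of
$c\in\F_q^\times$ has length $d$. The fixed vectors supported on this orbit are
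exactly
\[
w+Fw+\dots+F^{d-1}w,\qquad\text{where } w\in V_c\text{ and }F^dw=w.
\]
So each orbit contributes $0$ or $1$ to $\dim V^F$, by Lemma \ref{lines}. An
orbit of length $n$ contributes $1$ if and only if $\chi(c)=\epsilon$, by Lemma
\ref{sign}.

Exactly $g$ elements of $\F_q^\times$ satisfy $\chi(c)=\epsilon$. Let $B$ be the
number of elements of $\F_q^\times$ in orbits of length less than $n$, that is,
in proper subfields. The orbits of length $n$ contribute between $(g-B)/n$ and
$g/n$ in total, and the others contribute between $0$ and $B$. Therefore
\begin{equation}\label{count}
\bigl|\dim V^F-g/n\bigr|\le B.
\end{equation}
Since $B\le\sum_{1\le d\le n/2}p^d\le2\sqrt q$, this proves (1).

Twisting replaces $F$ by $-F$. As $n$ is even, $(-F)^n=F^n$, and the same count
proves (2). Finally, $\ker(F^2-1)=\ker(F-1)\oplus\ker(F+1)$ because $\ell$ is
odd, which gives (3).
\end{proof}

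\section{The printed constant for $p<\ell$}\label{smaller}

The same count applies to quotients of $C_q$, and gives smaller constants.

\begin{prop}\label{dense}
For each $\theta$ in a dense subset of $(0,1]$, there are hyperelliptic curves
$X/\F_p$ of increasing genus $g_X$ with
$\rk\Pic^0(X)(\F_p)[\ell]\sim\theta g_X/\log_pg_X$. In particular, if $p<\ell$,
there is a sequence satisfying \eqref{bounds} with $\kappa=\log_\ell p$.
\end{prop}

\begin{proof}
Let $e\ge3$ be odd, so that $N=(p^e-1)/(p-1)$ is odd. Choose a subset
$T\subset\mu_N(\Fbar_p)$ which is stable under $p$-th powers and contains a
primitive $N$-th root of unity, and put $\theta=|T|/N$. The Frobenius orbits on
$\mu_N$ have length at most $e$, and $e/N\to0$ as $e\to\infty$. Adding orbits to
$T$ one at a time, we see that these $\theta$ are dense in $(0,1]$.

Fix $e$ and $T$, and let $m\to\infty$ through the multiples of $e(\ell-1)$. Put
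$r=p^m$, $n=mN$ and $q=p^n=r^N$. For $\omega\in\mu_N\subset\F_r$, the $r$
solutions of $c^r=\omega c$ form an $\F_r$-line $E_\omega\subset\F_q$. These
lines are distinct eigenspaces of $c\mapsto c^r$. Thus
$W=\bigoplus_{\omega\in T}E_\omega$ is an $\F_r$-subspace with $q^\theta$
elements, and it is stable under $p$-th powers.

Let $H=\{b\in\F_q:\Tr(bW)=0\}$, which is also stable under $p$-th powers, and let
$\pi\colon C_q\to X$ be the quotient by the translations in $H$. It is defined
over $\F_p$, and $X$ is a double cover of the line with coordinate
$\prod_{b\in H}(x+b)$. On Jacobians, $\pi_*\pi^*=|H|$ and
$\pi^*\pi_*=\sum_{b\in H}t_b$. As $\ell\nmid|H|$, pullback gives an
$F$-equivariant isomorphism
\[
\Pic^0(X)(\Fbar_p)[\ell]\otimes\Fbar_\ell\ \cong\ V^H=
\bigoplus_{c\in W\smallsetminus\{0\}}V_c.
\]
In particular $2g_X=|W|-1$. Since $N$ is odd, a nonsquare of $\F_r$ remains a
nonsquare in $\F_q$. Multiplying by it shows that exactly $g_X$ elements of
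$W\smallsetminus\{0\}$ satisfy $\chi(c)=\epsilon$. The proof of \eqref{count}
now gives
\[
\bigl|\rk\Pic^0(X)(\F_p)[\ell]-g_X/n\bigr|\le B_W,
\]
where $B_W$ counts the nonzero elements of $W$ lying in proper subfields of
$\F_q$.

Let $L$ be such a subfield. If $L\supset\F_r$, then $L$ does not contain
$E_\omega$ for primitive $\omega$. So $W\cap L$ is a proper $\F_r$-subspace of
$W$, and $|W\cap L|\le|W|/r$. Otherwise, take $a\in\F_r\smallsetminus L$. The
subgroups $W\cap L$ and $a(W\cap L)$ of $W$ meet only in $0$, so
$|W\cap L|\le|W|^{1/2}\le|W|/\sqrt r$. There are fewer than $n$ choices of $L$,
whence $B_W\le n|W|/\sqrt r=o(g_X/n)$. As $\log_pg_X\sim\theta n$, the first
assertion follows.

If $p<\ell$, the interval $(\log_\ell p,\,2\log_\ell p)$ meets $(0,1)$. Choosing
$\theta$ in this interval proves the second assertion.
\end{proof}

\end{document}
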